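\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\sF}{\mathsf F}
\newcommand{\sL}{\mathsf L}
\newcommand{\sI}{\mathsf I}

\title[Coloured Gog triangles]{A Robinson-Schensted correspondence for coloured Gog triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fischer and Schreier-Aigner found two identities in $n+3$ variables which relate decorated alternating sign matrices to plane partitions. One involves an extension of descending plane partitions, the other involves totally symmetric plane partitions. We give explicit weight preserving bijections for both, without using the involution principle. They come from an algorithm which turns a coloured Gog triangle into a Young tableau by local corrections at its inversions. The algorithm works for any top row, and gives a positive rule for the Schur expansion of the modified Robbins polynomials.
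\end{abstract}

\maketitle

\section{Introduction}

Alternating sign matrices are equinumerous with several families of plane partitions, and it has proved hard to explain this by bijections which respect natural statistics. Fischer and Schreier-Aigner gave the question a much more precise form. They decorate the entries of a Gog (or monotone) triangle of size $n$ with three kinds of arrows, and attach $n+3$ statistics to the result. In \cite{FS1} they show that these statistics have the same joint distribution as $n+3$ statistics on certain set-valued plane partitions, which extend descending plane partitions. In \cite{FS2}, continuing \cite{AFKNT}, they expand a closely related generating function into Schur polynomials indexed by totally symmetric plane partitions. See \cite{HS} for recent work on this expansion.

Both sides of these identities are sums of monomials, so one asks for bijections. The known proofs go through antisymmetrizers and determinants, and to our knowledge no direct bijection has been found for either identity. For undecorated matrices and descending plane partitions there is a construction by signed sets \cite{FK}, and a bijection is announced in \cite{Sch}. These do not deal with the $n+3$ statistics.

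In this paper we construct both bijections. Our approach partly resembles that of Biane and Cheballah \cite{BC}, who turn a Gog triangle into an ordinary Gelfand-Tsetlin triangle by changing entries by one unit, as directed by the inversions, and then reach plane partitions through the Sch\"utzenberger involution. Their standard procedure is invertible on a class of triangles which they call admissible. We also correct entries by one unit at the inversions, but we do so one row at a time, and we let the decorations move with the corrections. This makes every operation invertible on all triangles. The top row plays no role in the construction, so we also obtain a positive Schur expansion for every top row, which seems to be new.

Several tools are borrowed. Our operations are modelled on those of Lascoux and Sch\"utzenberger \cite{LS}, and the place where they act is chosen with an extension of Buch's reading word for set-valued tableaux \cite{Buch}. When the colour $u$ is absent our triangles are set-valued tableaux, for which a crystal structure is given in \cite{MPS}. When the colour $w$ is absent, a bijection for the Schur expansion follows from domino shuffling \cite{EKLP} and a correspondence of Burge \cite{Burge}. Reading a Gelfand-Tsetlin triangle from maximal powers of raising operators is the string parametrization of \cite{Lit}. We neither use nor claim that our operations satisfy the axioms of a crystal.

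Sections 2 and 3 contain the definitions, and section 4 the statements. The local operations are constructed in section 5, and are assembled into the main bijection in section 6. The two kinds of plane partitions are treated in sections 7 and 8.

\section{Basic definitions}

\subsection{Tableaux}
A partition is a weakly decreasing sequence of integers which is eventually zero. We write $(a_1,\ldots,a_d\,|\,b_1,\ldots,b_d)$ for the partition whose diagonal cells have arms $a_j$ and legs $b_j$. A \emph{tableau} is a semistandard Young tableau with entries at most $n$. It is the same thing as a Gelfand-Tsetlin triangle, that is, a sequence of partitions $\emptyset=\nu^0,\nu^1,\ldots,\nu^n$ with $\nu^i_j\geq\nu^{i-1}_j\geq\nu^i_{j+1}$. Here $\nu^i$ is the shape formed by the entries at most $i$.

The Sch\"utzenberger involution acts on the tableaux of a given shape, and exchanges the number of entries $i$ with the number of entries $n+1-i$, see \cite{KB}. Apply it, then replace each entry $i$ by $n+1-i$. This gives a bijection, preserving shape and content, from tableaux to \emph{column strict plane partitions} with entries in $\{1,\ldots,n\}$ (rows decrease weakly and columns strictly).

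\subsection{Coloured and arrowed triangles}
A \emph{strict triangle} of size $n$ is an array $X=(X_{i,j})_{n\geq i\geq j\geq1}$ of positive integers with $X_{i,j}<X_{i,j+1}$ and $X_{i+1,j}\leq X_{i,j}\leq X_{i+1,j+1}$. As in \cite{BC}, row $n$ is the top row, and $X$ is a \emph{Gog triangle} if this row is $1,\ldots,n$. Gog triangles encode alternating sign matrices. An \emph{inversion} is an equality $X_{i,j}=X_{i+1,j}$, and a \emph{coinversion} is an equality $X_{i,j}=X_{i+1,j+1}$.

We shall colour entries with $u$, $v$ or $w$. Let $|X_i|$ be the sum of row $i$. Let $\Delta_i$ be the number of its entries coloured $u$ minus the number coloured $v$, with $|X_0|=\Delta_0=0$.

\begin{definition}
A coloured triangle is a strict triangle whose entries below the top row are coloured, in such a way that $X_{i,j}$ has colour $v$ if it equals $X_{i+1,j}$, and colour $u$ if it equals $X_{i+1,j+1}$. Its degrees are
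$$d_i=|X_i|-|X_{i-1}|-1+\Delta_{i-1}.$$
\end{definition}

\begin{definition}
An arrowed triangle is a Gog triangle all of whose entries are coloured, in such a way that $X_{i,j}$ has colour $v$ if it equals $X_{i-1,j}$, and colour $u$ if it equals $X_{i-1,j-1}$. Its degrees are
$$d_i=|X_i|-|X_{i-1}|+\Delta_i.$$
\end{definition}

In both cases the \emph{weight} is $x_1^{d_1}\cdots x_n^{d_n}$ times the product of the colours. These are the objects of \cite{FS2} and \cite{FS1} respectively, with the arrows replaced by their weights. Up to normalization, the generating function of coloured triangles with a given top row is the modified Robbins polynomial of \cite{FH}.

\subsection{Plane partitions}
We identify a totally symmetric plane partition in a cube of side $n-1$ with an order ideal $T$ of $\{(i,j,k):1\leq i\leq j\leq k\leq n-1\}$, ordered componentwise. For each $j$ with $(j,j,j)\in T$ put
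$$a_j=\#\{k>j:(j,k,k)\in T\},\qquad b_j=\#\{k\geq j:(j,j,k)\in T\}.$$
The shape and the weight of $T$ are
$$\pi(T)=(a\,|\,b),\qquad \omega(T)=u^{\sum(a_j+1)}\,v^{\binom n2-\sum b_j}\,w^{\sum(b_j-a_j-1)}.$$

\begin{definition}[\cite{FS1}]
Let $(a\,|\,\ell)$ be a partition with $a_j\in\{\ell_j,\ell_j+1\}$ for all $j$. A set-valued near-balanced column strict plane partition (SBCSPP) of order $n$ is a filling of such a shape by nonempty subsets of $\{1,\ldots,n\}$ such that
\begin{enumerate}
\item the sets strictly above the diagonal are singletons;
\item the maxima of the sets decrease weakly along rows;
\item each element of a set is larger than all elements of the set below it.
\end{enumerate}
\end{definition}

An entry which is not the maximum of its set is called \emph{extra}. The weight of an SBCSPP has a factor $x_i$ for each entry $i$, a factor $u$ for each cell strictly above the diagonal, and a factor $w$ for each extra entry and for each $j$ with $a_j=\ell_j$. A power of $v$ brings the total degree in $u,v,w$ to $\binom{n+1}2$.

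\section{Walks}

\subsection{Definition}
We treat the two kinds of triangles together. The bracket $[\,\cdot\,]$ is $1$ or $0$ according as its content is true or false.

\begin{definition}
A step from a partition $\lambda$ to a partition $\mu$ is a sequence of colours $(c_p)_{p\geq1}$ such that, with $\delta_p=[c_p=u]$ and $m_p=[c_p\ne v]$,
\begin{equation}\label{step}
\alpha_p:=\mu_p-\lambda_p+\delta_p\geq0,\qquad g_p:=\lambda_p-m_p-\mu_{p+1}\geq0\qquad(p\geq1).
\end{equation}
A walk is a sequence of $n$ steps $\lambda^0\to\lambda^1\to\cdots\to\lambda^n$.
\end{definition}

We say that row $p$ is \emph{marked} if $m_p=1$. An empty row of $\lambda$ cannot be marked. Any eventually zero sequence $\mu$ satisfying \eqref{step} is a partition. We put $m_0=A_0=0$, $g_0=\infty$ and, for $p\geq1$,
$$A_p=\alpha_p+m_p,\qquad B_p=\alpha_p+m_{p-1}.$$
The \emph{degree} of the step is $\sum A_p=\sum B_p$. We write $d(W)=(d_1,\ldots,d_n)$ for the degrees of the steps of a walk $W$.

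\begin{prop}\label{encode}
Given a coloured triangle, let $\lambda^i_p=X_{i,i+1-p}-(i+1-p)$ for $p\leq i$, and $\lambda^i_p=0$ for $p>i$. In the step leaving $\lambda^i$, give row $p\leq i$ the colour of $X_{i,i+1-p}$, and the other rows the colour $v$. This is a degree preserving bijection from coloured triangles to walks starting at $\emptyset$. Gog triangles correspond to walks ending at $\emptyset$.
\end{prop}

\begin{proof}
Take the step $\lambda^i\to\lambda^{i+1}$ and $j=i+1-p$. Then \eqref{step} reads $X_{i+1,j}+m_p\leq X_{i,j}\leq X_{i+1,j+1}-1+\delta_p$, which is the interlacing condition together with the colouring rule. In a walk starting at $\emptyset$ the partition $\lambda^i$ has at most $i$ parts, since $g_p\geq0$. Finally $\sum_p(\delta_p+m_p)=i+\Delta_i$, which gives the degrees.
\end{proof}

An inversion thus becomes a row $p$ with $g_p=0$ and $c_p=v$.

\subsection{Heights}
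Consider two consecutive steps $\lambda\to\mu\to\rho$, and use primes for the quantities attached to the second. Their \emph{heights} are
$$H_p=\sum_{1\leq j\leq p}B'_j-\sum_{1\leq j<p}A_j\qquad(p\geq0).$$
We have $H_1\geq H_0=0$, and \eqref{step} gives, for $p\geq1$,
\begin{equation}\label{diff}
H_{p+1}-H_p=B'_{p+1}-A_p=g_p-g'_p+\delta'_{p+1}-\delta_p.
\end{equation}
For large $p$ the height has a constant value $H_\infty$, the degree of the second step minus that of the first. Put
$$\eps=\max_pH_p,\qquad\varphi=\eps-H_\infty.$$
In a walk, $\eps_t$ and $\varphi_t$ denote these nonnegative numbers for the steps $t$ and $t+1$.

\begin{definition}
A walk is highest if all $\eps_t$ vanish, and lowest if all $\varphi_t$ vanish. A coloured triangle is highest if its walk is.
\end{definition}

Since $\varphi_t-\eps_t=d_t-d_{t+1}$, the degrees of a highest walk form a partition. So do the degrees of a lowest walk, read backwards. In each case we call this partition the \emph{shape} of the walk.

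\section{Results}

\begin{theorem}\label{main}
There is an explicit bijection $W\mapsto(P,Q)$ from the walks with given ends to the pairs formed by a highest walk $Q$ with the same ends and a tableau $P$ of the same shape as $Q$. The tableau has content $(d_1(W),\ldots,d_n(W))$, and each of the colours $u,w$ occurs equally often in $W$ and in $Q$.

The same holds with lowest walks, the content being $(d_n(W),\ldots,d_1(W))$.
\end{theorem}

In particular, the generating function of coloured triangles with any given top row is Schur positive. The coefficient of $s_\nu(x_1,\ldots,x_n)$ enumerates, by their colours, the highest triangles of shape $\nu$ with that top row.

\begin{theorem}\label{tspp}
There is an explicit weight preserving bijection from coloured Gog triangles of size $n$ to pairs $(P,T)$, where $T$ is a totally symmetric plane partition in a cube of side $n-1$ and $P$ is a tableau of shape $\pi(T)$. The weight of a pair is $\omega(T)$ times a factor $x_i$ for each entry $i$ of $P$.
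\end{theorem}

\begin{theorem}\label{sbc}
There is an explicit weight preserving bijection from arrowed triangles of size $n$ to SBCSPPs of order $n$.
\end{theorem}

The equalities of generating functions contained in the last two theorems are those of \cite{FS2} and \cite{FS1}. We do not use them. Undecorated matrices and descending plane partitions are recovered in \cite{FS1} by taking $w=-1$ and all other variables equal to $1$, so Theorem \ref{sbc} does not by itself give a bijection without signs between those two sets.

\section{Operations on two steps}

We fix $\lambda$ and $\rho$, and modify $\mu$ and the colours in $\lambda\to\mu\to\rho$. The following facts, for $p\geq1$, are read from \eqref{diff}.
\begin{itemize}
\item[(a)] If $g_p=0$ and $H_{p+1}>H_p$, then $g'_p=0$, $c'_{p+1}=u$, $c_p\neq u$ and $H_{p+1}=H_p+1$.
\item[(b)] If $g'_p=0$ and $H_{p+1}<H_p$, then $g_p=0$, $c_p=u$, $c'_{p+1}\ne u$ and $H_{p+1}=H_p-1$.
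\item[(c)] If $B'_{p+1}=0$, then $c'_p=v$ and $g'_p\geq\alpha_p+m_p-\delta_p$.
\item[(d)] If $g_p=0$, $B'_{p+2}=0$ and $H_{p+1}\geq H_p$, then $g'_p=0$, $c_p\ne u$ and $H_{p+1}=H_p$.
\end{itemize}
We call an index $p\geq1$ \emph{critical} if
$$g_p=g'_p=0,\qquad B'_{p+2}=0,\qquad\{c_p,c_{p+1}\}=\{u,w\}.$$

\subsection{The raising map}
Suppose that $\eps>0$. Let $q$ be the smallest index with $H_q=\eps$, and $p=q-1$. Then
\begin{equation}\label{first}
B'_q>A_p,\qquad B'_{q+1}\leq A_q.
\end{equation}
The map $e$ performs one of the following moves, and we say that it acts \emph{in row $q$}.
\begin{enumerate}
\item If $g_p>0$ and $\alpha'_q>0$, add $1$ to $\mu_q$.
\item If $g_p>0$ and $\alpha'_q=0$, subtract $\delta'_p$ from $\mu_p$, then exchange $c_p$ and $c'_p$.
\item If $g_p=0$ and $c_p=w$, exchange $c_p$ and $c'_q$.
\item If $g_p=0$ and $c_p=v$, exchange $c_p$ and $c'_q$, and subtract $1$ from $\mu_q$.
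\end{enumerate}
By (a) these cases are exhaustive, and $c'_q=u$ in the last two. Move 4 is the correction at an inversion. There is one more rule: if $p$ is critical after move 1 or move 4, we also exchange $c_p$ and $c_q$. These two composite moves are numbered 5 and 6, and from now on moves 1 and 4 are those without this exchange.

In move 2, \eqref{first} gives $m'_p=1$ and $A_p=0$, so that $p\geq1$, $c_p=v$ and $H_q=H_p+1$. In move 5, fact (d), applied just before the exchange, shows that $(c_p,c_q)$ goes from $(w,u)$ to $(u,w)$, and that $H_q=H_p+1$ initially. In move 6 the colours $(c_p,c_q,c'_q)$ go from $(v,w,u)$ to $(w,u,v)$. The table lists all changes in the numbers $\alpha,m,g$ of both steps, with $\delta$ the initial value of $\delta'_p$. It also gives the only $B_j$ and the only $A'_j$ which change, and an index $r$.
$$
\begin{array}{c|l|c|c|c}
\text{move}&\text{changes}&+1&-1&r\\ \hline
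1&\alpha_q+1,\ \alpha'_q-1,\ g_p-1,\ g'_q+1&B_q&A'_q&q\\
2&m_p+1,\ m'_p-1,\ g_p-1,\ g_{p-1}+\delta,\ g'_p+1-\delta&B_q&A'_p&p\\
3&\alpha_p+1,\ \alpha'_q-1&B_p&A'_q&p\\
4&\alpha_p+1,\ m_p+1,\ \alpha_q-1,\ m'_q-1&B_p&A'_q&p\\
5&\alpha_p+1,\ \alpha'_q-1,\ g_p-1,\ g'_q+1&B_p&A'_q&p\\
6&m_p+1,\ m'_q-1&B_q&A'_q&q
\end{array}
$$

The result satisfies \eqref{step}. This needs an argument only for moves 3 and 4. In move 3 we have $B'_q>A_p\geq1$, hence $\alpha'_q\geq1$. In the situation of move 4, suppose that $\alpha_q=0$. Then $\lambda_q-\delta_q=\mu_q=\lambda_p$, so $\delta_q=0$. Since $A_q\geq B'_{q+1}\geq m'_q=1$, we get $c_q=w$ and $B'_{q+1}=1$. Thus $p$ becomes critical, and the move is in fact move 6.

The heights $H_j$ with $j<q$ do not change, and those with $j>q$ decrease by $2$. In moves 1 and 6 the height $H_q$ decreases by $1$. In the other moves it is initially $H_p+1$, and it decreases by $2$. Therefore $\eps$ decreases by $1$, $\varphi$ increases by $1$, and $r$ is the \emph{largest} index at which the new heights are maximal. One unit of degree passes from the second step to the first, and the numbers of colours $u$ and $w$ are preserved.

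\subsection{Inverse map}

\begin{prop}
The map $e$ is a bijection from the pairs of steps with $\eps>0$ to those with $\varphi>0$.
\end{prop}

\begin{proof}
Take a pair with $\varphi>0$, and let $r\geq1$ be the largest index with $H_r=\eps$. Then $A_r>B'_{r+1}$ and $H_r\geq H_{r-1}$. Consider the conditions
\begin{itemize}
\item[(F1)] $r-1$ is not critical, $\alpha_r>0$ and $g'_r>0$;
\item[(F2)] $r-1$ is not critical and $\alpha_r=0$;
\item[(F3)] $\alpha_r>0$, $g'_r=0$ and $c'_{r+1}=w$;
\item[(F4)] $\alpha_r>0$, $g'_r=0$, $c'_{r+1}=v$ and $r$ is not critical;
\item[(F5)] $\alpha_r>0$, $g'_r=0$ and $r$ is critical;
\item[(F6)] $r-1$ is critical.
\end{itemize}
Under (F6) we have $g'_r\geq\alpha_r$ and $c'_r=v$ by (c), and $(c_{r-1},c_r)=(w,u)$ by (d). Under (F5) we have $c'_{r+1}=v$. With (b), this shows that exactly one of the six conditions holds.

The result of move $k$ satisfies (F$k$). This is clear from the table, except that after move 2 we must exclude (F6). That condition requires $g_{r-1}=0$ and $\delta_r=1$, whereas move 2 leaves $g_{r-1}\geq\delta_r$. So $e$ is injective.

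Conversely, assume (F$k$) and undo move $k$, with $r$ placed as in the table. We check \eqref{step}. For $k=1,6$ it is immediate. For $k=3,4,5$ fact (b) gives $g_r=0$, $c_r=u$ and $H_{r+1}=H_r-1$. The only further inequality needed is $g'_{r+1}\geq1$ when $k=5$, and this follows from (c) because $c_{r+1}=w$.

For $k=2$ we have $m_r=1$ and $B'_{r+1}=0$, so again $H_{r+1}=H_r-1$. We need $g'_r\geq1-\delta_r$, which is (c), and $g_{r-1}\geq\delta_r$. Suppose that $\delta_r=1$ and $g_{r-1}=0$. Then $\lambda_r-1=\mu_r=\lambda_{r-1}-m_{r-1}$, hence $m_{r-1}=1$. By (d) the index $r-1$ is then critical, contrary to (F2).

In the pair so obtained the heights are first maximal at $r$ if $k=1,6$, and at $r+1$ otherwise. In each case the definition of $e$ selects move $k$ there. So $e$ is surjective.
\end{proof}

We write $f=e^{-1}$, and say that $f$ makes a move \emph{of type $k$ in row $r$} when (F$k$) holds.

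\subsection{Iteration}

\begin{lemma}\label{iter}
Let $0\leq k\leq\eps$ and $0\leq l\leq\varphi$. All quantities below refer to the initial pair.
\begin{enumerate}
\item The successive moves of $e^k$ are made in weakly decreasing rows. The number made in rows $>p$ is $\min(k,\eps-\max_{j\leq p}H_j)$. At most $B'_q$ are made in row $q$, and a move other than move 1 is the last in its row.
\item The successive moves of $f^l$ are made in weakly increasing rows. The number made in rows $\leq p$ is $\min(l,\eps-\max_{j>p}H_j)$. At most $\max(0,A_r-B'_{r+1})$ are made in row $r$, and a move of type 2, 3, 4 or 5 is the last in its row.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_p=\max_{j\leq p}H_j$ and $\Phi_p=\max_{j>p}H_j-H_\infty$. The map $e$ acts in the first row $q$ with $M_q=\eps$, and it replaces each $M_p$ by $\min(M_p,\eps-1)$. The map $f$ acts in the first row $r$ with $\Phi_r<\varphi$, and it replaces each $\Phi_p$ by $\min(\Phi_p,\varphi-1)$. This gives the order and the numbers of the moves, and the bounds follow from \eqref{diff}. After one of the moves 2--6 of $e$ we have $H_q\leq H_{q-1}$. After a move of $f$ of type 2--5 we have $H_{r+1}>H_r$.
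\end{proof}

\section{The bijection for walks}

Let $e_t,f_t$ be the maps $e,f$ applied to the steps $t$ and $t+1$ of a walk. They leave the other steps unchanged.

\subsection{Three steps}
Let $W$ be a walk with three steps. We compare the effects on the middle step of $e_1^k$ and of $f_2^l$, each applied to $W$, where $k\leq\eps_1(W)$ and $l\leq\varphi_2(W)$.

Let $k_q$ and $l_q$ be their numbers of moves in row $q$, and put $K_p=\sum_{q\leq p}k_q$, $L_p=\sum_{q\leq p}l_q$. Let $\theta_p=1$ if $e_1^k$ makes move 2 in row $p+1$, and $\eta_p=1$ if $f_2^l$ makes a move of type 2 in row $p$. Otherwise these numbers are $0$. By the table, for the middle step,
$$e_1^k\text{ lowers }\sum_{j\leq p}A_j\text{ by }\tilde K_p=K_p+\theta_p,\qquad f_2^l\text{ lowers }\sum_{j\leq p}B_j\text{ by }\tilde L_p=L_p-\eta_p.$$
Each move lowers a single term, so $\tilde K$ and $\tilde L$ increase weakly from $0$ to $k$ and to $l$.

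We say that row $q\geq2$ of the middle step of $W$ is \emph{tied} if $m_{q-1}=1$, $g_{q-1}=0$ and $c_q=u$. Put $N_q=\alpha_q+1$, again for the middle step of $W$. Lemma \ref{iter} gives $k_q,l_q\leq N_q$.

\begin{lemma}\label{tied}
Let $q=p+1\geq1$.
\begin{enumerate}
\item If $k_q<N_q$ then $\theta_p=0$. If $k_q=N_q$, then $\theta_p=0$ if and only if $q$ is tied and $\theta_q=0$.
\item If $l_q<N_q$ then $\eta_q=0$. If $l_q=N_q$, then $\eta_q=0$ if and only if $q$ is tied and $\eta_p=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Here the middle step is the primed one. The moves in rows $>q$ do not change $\alpha'_q$, $m'_p$ or $g'_p$. They change $c'_q$ only if $\theta_q=1$, and then it becomes $v$. Each move in row $q$ before the last lowers $\alpha'_q$ by $1$ and keeps $m'_p,g'_p,c'_q$. Since move 2 requires $\alpha'_q=0$, it can occur only if $k_q=N_q$. In that case, just before the last move we have $\alpha'_q=0$, hence $m'_p=1$ and $A_p=0$ by \eqref{first}. Then \eqref{diff} gives $g_p=1+g'_p-\delta'_q$. So the last move differs from move 2 exactly when $g'_p=0$ and $c'_q=u$ at that time. This means that $q$ is tied and $\theta_q=0$.

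(2) Now the middle step is the unprimed one. We may assume $l_q>0$. Let $\hat W$ be the walk reached just before the first move in row $q$. We claim that $\eta_q=1$ if and only if, in $\hat W$,
\begin{equation}\label{hat}
B'_{q+1}=0,\qquad p\text{ is not critical},\qquad l_q=\alpha_q+1.
\end{equation}
Indeed a move of type 2 requires $B'_{q+1}=\alpha_q=0$. A move of type 6 makes $B'_{q+1}$ positive. A move of type 1 keeps $B'_{q+1}$, lowers $\alpha_q$ by $1$, and makes $g_p$ positive. This proves that \eqref{hat} is necessary. It is also sufficient, since by (c) the moves are then of type 1 as long as $\alpha_q>0$.

From $W$ to $\hat W$, the data $\alpha_q,c_q,B'_{q+1},m_p,g_p$ can be changed only by a move of type 2--5 in row $p$, and there is at most one such move. After type 3 or 4 we have $B'_{q+1}>0$, and types 2 and 5 keep $\alpha_q$ and $B'_{q+1}$. Hence \eqref{hat} implies $l_q=N_q$.

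Assume now that $l_q=N_q$. By Lemma \ref{iter}, $m_q=1$ and $B'_{q+1}=0$ in $W$. This excludes type 3 in row $p$, and four cases remain.
\begin{itemize}
\item There is no move of type 2--5 in row $p$. Then $\eta_p=0$. In $\hat W$ we have $H_q\geq H_p$, so by (d) the index $p$ is critical if and only if $q$ is tied. Thus $\eta_q=0$ if and only if $q$ is tied.
\item Type 2. Then $\eta_p=1$. In $\hat W$ we have $c_p=v$, so $\eta_q=1$.
\item Type 4. Then $\eta_p=\eta_q=0$. Before this move $c_p=u$, $g_p=g'_p=0$ and $p$ is not critical, which forces $c_q=u$. So $q$ is tied.
\item Type 5. Then $c_q=w$ in $W$, so $q$ is not tied. In $\hat W$ we have $g_p=1$, so $\eta_q=1$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{dual}
For any integer $z$, one has $\tilde K_p\leq L_p+z$ for all $p\geq0$ if and only if $K_p\leq\tilde L_p+z$ for all $p\geq0$.
\end{lemma}

\begin{proof}
With $D_p=z+L_p-K_p$, the two conditions are $D\geq\theta$ and $D\geq\eta$. We write $q=p+1$.

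Suppose that only the second holds, and take the largest $p$ with $D_p=0$, $\theta_p=1$. Then $k_q=N_q$ and $D_q=l_q-N_q\leq0$. Hence $D_q=0$, $l_q=N_q$ and $\eta_q=0$. By Lemma \ref{tied}, $q$ is tied, and therefore $\theta_q=1$. This contradicts the choice of $p$.

Suppose that only the first holds, and take the smallest $q$ with $D_q=0$, $\eta_q=1$. Then $l_q=N_q$ and $D_p=k_q-N_q\leq0$. Hence $D_p=0$, $k_q=N_q$ and $\theta_p=0$. So $q$ is tied, and therefore $\eta_p=1$. This contradicts the choice of $q$.
\end{proof}

\begin{prop}\label{three}
Let $W$ have three steps.
\begin{enumerate}
\item Let $\eps_2(W)=0$, $k=\eps_1(W)$ and $0\leq l\leq\varphi_2(W)$. Then $\eps_1(f_2^lW)=0$ if and only if $k\leq l$ and $\eps_2(e_1^kW)=0$.
\item Let $\varphi_1(W)=0$, $l=\varphi_2(W)$ and $0\leq k\leq\eps_1(W)$. Then $\varphi_2(e_1^kW)=0$ if and only if $l\leq k$ and $\varphi_1(f_2^lW)=0$.
\end{enumerate}
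\end{prop}

\begin{proof}
Let $H^1,H^2$ be the heights of the two pairs of steps of $W$. The map $f_2^l$ lowers $H^1_p$ by $\tilde L_p$, and $e_1^k$ raises $H^2_{p+1}$ by $\tilde K_p$. All inequalities below are meant for every $p\geq0$. We use that $\tilde K$ and $\tilde L$ are monotone.

(1) By Lemma \ref{iter}, $K_p=\max_{j\leq p}H^1_j$ and $L_p=\min(l,-\max_{j>p}H^2_j)$. The first condition is $H^1_p\leq\tilde L_p$, that is, $K_p\leq\tilde L_p$. The second is $\tilde K_p\leq\min(l,-H^2_{p+1})$, that is, $\tilde K_p\leq L_p$. Apply Lemma \ref{dual} with $z=0$.

(2) Now $l-L_p=\max_{j>p}H^2_j-H^2_\infty$ and $k-K_p=\min(k,H^1_\infty-\max_{j\leq p}H^1_j)$. The first condition is $H^2_{p+1}-H^2_\infty\leq k-\tilde K_p$, that is, $l-L_p\leq k-\tilde K_p$. The second is $l-\tilde L_p\leq\min(k,H^1_\infty-H^1_p)$, that is, $l-\tilde L_p\leq k-K_p$. Apply Lemma \ref{dual} with $z=k-l$.
\end{proof}

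\subsection{Proof of Theorem \ref{main}}
Call a walk \emph{$i$-highest} if $\eps_1=\cdots=\eps_{i-1}=0$. Fix $i\geq2$. For any walk $W$ put $W_i=W$, $z_0=0$, and
$$z_j=\eps_j(W_{j+1}),\qquad W_j=e_j^{z_j}W_{j+1}\qquad(j=i-1,\ldots,1).$$
For $2\leq j<i$ we have $\eps_{j-1}(W_{j+1})=\eps_{j-1}(W)$ and $\eps_j(W_{j-1})=\eps_j(W_1)$, because the steps involved are the same. Apply Proposition \ref{three}(1) to the steps $j-1,j,j+1$ of each $W_j$. We find that $W$ is $(i-1)$-highest if and only if $W_1$ is $i$-highest and $z_1\leq\cdots\leq z_{i-1}$.

Next we determine which sequences $z$ occur with a given $i$-highest walk $W_1$, of degrees $\nu_j$. We must have $W_{j+1}=f_j^{z_j}W_j$. The map $f_{j-1}$ can only increase the numbers $A_p$ of step $j$, so $\eps_j(W_j)=0$ holds automatically. Hence $\varphi_j(W_j)=\nu_j+z_{j-1}-\nu_{j+1}$. So a sequence $z$ of nonnegative integers occurs exactly when $z_j\leq\nu_j+z_{j-1}-\nu_{j+1}$ for all $j$, and then for exactly one $W$.

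Since $d_j(W)=\nu_j+z_{j-1}-z_j$ for $j<i$, the two sets of inequalities on $z$ say that
\begin{equation}\label{inter}
\nu_j\geq d_j(W)\geq\nu_{j+1}\qquad(1\leq j<i).
\end{equation}
Thus $W\mapsto(W_1,d_1(W),\ldots,d_{i-1}(W))$ is a bijection from $(i-1)$-highest walks to $i$-highest walks equipped with a sequence satisfying \eqref{inter}. It preserves the sum of the first $i$ degrees, and the later steps.

Every walk is $1$-highest. Perform this operation for $i=2,\ldots,n$. Let $\nu^1=(d_1)$, and let $\nu^i$ be the first $i$ degrees after stage $i$. The final walk is $Q$, and $\nu^1,\ldots,\nu^n$ is the Gelfand-Tsetlin triangle of $P$.

For lowest walks, exchange $e$ with $f$ and $\eps$ with $\varphi$, number the steps backwards, and use Proposition \ref{three}(2). The remaining ingredient is that $e_{j+1}$ cannot increase $\varphi_j$. This holds because it only increases one number $B_p$ of step $j+1$.\qed

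\subsection{An example}
Take $n=4$ and the coloured Gog triangle
$$\begin{matrix}
1&&2&&3&&4\\
&1_v&&2_v&&4_u&\\
&&2_u&&3_v&&\\
&&&2_v&&&
\end{matrix}$$
of weight $u^2v^4x_1x_2x_3x_4$. Its walk is $3$-highest, so only the stage $i=4$ changes it. We omit the colour $v$.
$$
\begin{array}{l|l|l}
&\text{walk}&\text{degrees}\\ \hline
W&\emptyset\to(1)\to(1,1_u)\to(1_u)\to\emptyset&1,1,1,1\\
e_3,\text{ move 2}&\emptyset\to(1)\to(1_u,1_u)\to\emptyset\to\emptyset&1,1,2,0\\
e_2,\text{ move 4}&\emptyset\to(1_u)\to(1_u)\to\emptyset\to\emptyset&1,2,1,0\\
e_1,\text{ move 1}&\emptyset\to(2_u)\to(1_u)\to\emptyset\to\emptyset&2,1,1,0
\end{array}
$$
The tableau $P$ has rows $14$, $2$, $3$. The next section turns the last walk into $T=\{(1,1,1),(1,1,2),(1,2,2)\}$, for which $\pi(T)=(2,1,1)$ and $\omega(T)=u^2v^4$.

\section{Totally symmetric plane partitions}

We use a superscript $t$ for the quantities attached to step $t$.

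\begin{lemma}\label{high}
A walk from $\emptyset$ to $\emptyset$ is highest if and only if each row $p$ which is not always empty has the following form, for some $a_p\geq0$ and $b_p\geq1$:
$$\alpha^t_p=(a_p+1)[t=p],\qquad m^t_p=[p<t\leq p+b_p].$$
Its shape is then $(a\,|\,b)$.
\end{lemma}

\begin{proof}
Put $\nu^{(p)}_t=\sum_{j\leq p}A^t_j$. The walk is highest if and only if
\begin{equation}\label{hw}
\alpha_p^{t+1}+\nu^{(p-1)}_{t+1}\leq\nu^{(p-1)}_t\qquad(p\geq1,\ 1\leq t<n).
\end{equation}
In particular each $\nu^{(p)}$ is then a partition. Assume \eqref{hw}, and assume by induction that the rows above $p$ have the stated form, with $\nu^{(p-1)}=(a_1,\ldots,a_{p-1}\,|\,b_1,\ldots,b_{p-1})$. Let $\tau=p-1+b_{p-1}$, or $\tau=n$ if $p=1$.

Row $p$ of $\lambda^t$ is empty for $t<p$. It is also empty for $t\geq\tau$: if $p>1$, row $p-1$ has length $1$ and is marked in step $\tau$, and is empty afterwards. As $\alpha^t_p\leq\lambda^t_p$, we get $\alpha^t_p=0$ for these $t$. For $p\leq t\leq\tau$ we have $\nu^{(p-1)}_t=p-1$, so \eqref{hw} shows that only $\alpha^p_p$ can be nonzero. If it is zero, row $p$ and all later rows are always empty. Otherwise $\nu^{(p)}_t=p-1+m^t_p$ for $p<t\leq\tau$, so the marks of row $p$ form an interval starting at $p+1$. This completes the induction.

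Conversely, take rows of the stated form and let $h_p(s)=\lambda^{p+s}_p$, extended by $0$ for large $s$. This function decreases from $a_p+1$ by steps $0$ or $1$, and first vanishes at $s=b_p$. The inequalities $g_p\geq0$ say exactly that
\begin{equation}\label{nilp}
h_{p+1}(s)\leq\max(h_p(s)-1,0)\qquad(s\geq0).
\end{equation}
So $a$ and $b$ are strictly decreasing, and \eqref{hw} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tspp}]
By Proposition \ref{encode} and Theorem \ref{main}, it is enough to identify the walks of Lemma \ref{high} with order ideals. We use the description of these ideals by layers, as in \cite{St}. Let $\sigma_{p,1}>\cdots>\sigma_{p,a_p+1}$ be the values of $s$ for which row $p$ has colour $u$ in step $p+s$. Then $\sigma_{p,1}=b_p$, and these numbers determine the row. Put
$$T=\{(p,\,p+k-1,\,p+k-1+s):1\leq k\leq a_p+1,\ 0\leq s<\sigma_{p,k}\}.$$
For fixed $p$, strictly decreasing sequences $\sigma_p$ correspond to the order ideals of the layer with first coordinate $p$. Condition \eqref{nilp} reads $\sigma_{p+1,k}\leq\sigma_{p,k+1}$, which says that each layer lies over the previous one. The bound $p+b_p\leq n$ says that all coordinates are at most $n-1$. So this is a bijection, and $\pi(T)=(a\,|\,b)$. Row $p$ carries $a_p+1$ colours $u$ and $b_p-a_p-1$ colours $w$. The triangle has $\binom n2$ coloured entries, so the product of its colours is $\omega(T)$.
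\end{proof}

\section{Arrowed triangles}

\subsection{From triangles to walks}
Let $\mathcal R$ be the set of walks from the square partition $((n+1)^{n+1})$ to itself in which row $1$ and the rows beyond $n+1$ are \emph{idle}, that is, of constant length and never marked.

In this section we number rows and steps backwards. \emph{Line} $j$ is row $n+2-j$, and a superscript $i$ refers to step $n+1-i$. We write $y^i_j=n+1-\lambda^{n-i}_{n+2-j}\geq0$. For $1\leq j\leq n$, condition \eqref{step} becomes
\begin{equation}\label{back}
y^{i-1}_j=y^i_j+\delta^i_j-\alpha^i_j,\qquad\alpha^i_j\geq0,\qquad y^{i-1}_j\geq y^i_{j+1}+m^i_{j+1}.
\end{equation}
Since $y^0=0$, this forces $y^i_j=m^i_j=0$ for $j>i$. For $j\leq i$ put $X_{i,i+1-j}=y^i_j+i+1-j$, and give this entry the colour $c^i_j$. Then \eqref{back} is exactly the interlacing condition and the colouring rule of an arrowed triangle, and the step with superscript $i$ has degree $d_i$. Also $y^i_1\leq n-1$, so $g_{n+1}>0$ always. We have thus identified arrowed triangles with $\mathcal R$.

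The set $\mathcal R$ is stable under $e_t$ and $f_t$. Indeed $e$ acts in a row $q$ with $2\leq q\leq n+2$. For $q=n+2$ it makes move 2, which changes only row $n+1$. For $q=2$ it could change the idle row $1$ only if $c'_2=u$, but row $2$ can be marked only in the first step of the walk. The map $f$ acts in a row $r$ with $2\leq r\leq n+1$. It changes row $r+1$ only if $g_r=0$, and row $r-1$ only if that row is marked.

So Theorem \ref{main} restricts to $\mathcal R$. Together with the Sch\"utzenberger involution, it sends an arrowed triangle to a lowest walk of $\mathcal R$ and a column strict plane partition of the same shape, with content $(d_1,\ldots,d_n)$.

\begin{lemma}\label{low}
A walk of $\mathcal R$ is lowest if and only if there are $a_1>\cdots>a_d\geq0$ and $n>b_1>\cdots>b_d\geq0$ such that the lines $j>d$ are idle and, for $j\leq d$,
$$\alpha^i_j=a_j[i=j],\qquad m^i_j=[j\leq i\leq j+b_j].$$
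Its shape is then $(a\,|\,b)$.
\end{lemma}

\begin{proof}
Put $\nu^{(j)}_i=\sum_{k\leq j}(\alpha^i_k+m^i_k)$. The walk is lowest if and only if
\begin{equation}\label{lw}
\nu^{(j)}_{i+1}\leq\nu^{(j-1)}_i+m^i_j\qquad(j\geq1,\ 1\leq i<n).
\end{equation}
The walks of the statement satisfy this. Conversely, assume \eqref{lw}, and assume that the lines before $j$ have the stated form and are not idle. Let $\tau=j-1+b_{j-1}$, or $\tau=n$ if $j=1$. By \eqref{back}, $\alpha^i_j=m^i_j=0$ unless $j\leq i\leq\tau$. In this range $\nu^{(j-1)}_i=j-1$, so $\alpha^{i+1}_j+m^{i+1}_j\leq m^i_j$ for $i\geq j$.

If line $j$ is never marked it is idle, and so are the later lines. Otherwise its marks form an interval $[j,j+b_j]$ with $j+b_j\leq\tau$, and $\alpha^i_j=0$ for $j<i\leq j+b_j$. For larger $i$ we have $\alpha^i_j=0$ because $y^n_j=0$ and $y\geq0$. Finally \eqref{lw} with $i=j-1$ gives $a_j<a_{j-1}$.
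\end{proof}

\subsection{From walks to paths}
For lines of this form let $h_j(s)=\sum_{i\geq j+s}\delta^i_j$. Then $h_j(0)=a_j$, and $h_j(s)=y^{j+s-1}_j$ for $s\geq1$. The inequalities in \eqref{back}, together with $a_j>a_{j+1}$, say exactly that
$$h_j(s)>h_{j+1}(s)\qquad(0\leq s\leq b_{j+1}+1).$$
So the $h_j$ are nonintersecting paths. To handle them we use three operations on finite sets of nonnegative integers. The elements must always remain distinct.
\begin{itemize}
\item $\sI$ inserts the element $0$.
\item In $\sL$, each element moves up by one (weight $1$) or stays (weight $w$).
\item In $\sF=\sF(x)$, each element moves up by one (weight $x$), stays (weight $1$), or stays and is \emph{flagged} (weight $wx$).
\end{itemize}
A product stands for the weighted set of all ways of performing the operations from right to left, with given initial and final sets. For a finite set $b$ let
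$$\Pi(b)=\sI^{[0\in b]}\,\sL\,\sI^{[1\in b]}\,\sL\,\sI^{[2\in b]}\,\sL\cdots,$$
starting from the empty set. Put $\ell_j=h_j(1)$ and read the paths as $s$ decreases. A lowest walk of shape $(a\,|\,b)$ is then the same as a set $\ell=\{\ell_1>\cdots>\ell_d\}$ with $a_j\in\{\ell_j,\ell_j+1\}$, together with an element of $\Pi(b)$ ending at $\ell$. The walk has $\sum a_j$ colours $u$. Its colours $w$ are counted by the weight in $\Pi(b)$, plus one for each $j$ with $a_j=\ell_j$.

\begin{lemma}\label{comm}
There are explicit weight preserving bijections
$$\sF\sL\simeq\sL\sF,\qquad\sF\sI\sL\simeq\sI\sL\sF\sqcup x\,\sL\sI\sF.$$
\end{lemma}

\begin{proof}
The first is the operation of Bender and Knuth \cite{BK}. Each initial element has total displacement $0$, $1$ or $2$. Those of displacement $1$ form maximal runs of consecutive integers. Apart from the flags, the only freedom is that in a run of length $k$ the $j$ largest elements move first, for some $0\leq j\leq k$. Replace $j$ by $k-j$ in each run. This keeps the number of elements staying in $\sF$ and in $\sL$, and we transfer the flags in order.

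For the second, suppose first that no run starts at $0$. Treat the initial elements as above. If the inserted element stays without a flag, we obtain an element of $\sI\sL\sF$. If it moves, or stays with a flag, we let it move, or stay, in the factor $\sL$ of $x\,\sL\sI\sF$.

Suppose now that a run of length $k$ starts at $0$, and treat the other elements as above. On the left side the whole run moves in $\sL$. Then the run and the inserted element stay in $\sF$, with arbitrary flags. Among these $k+1$ elements, read from the largest, let $j$ be the number of flags before the first unflagged one. If $j\leq k$, take the element of $\sI\sL\sF$ in which the $j$ largest elements of the run move first, and the $k-j$ others receive the last $k-j$ choices of flags. If $j=k+1$, take the only possibility in $x\,\sL\sI\sF$, in which the whole run moves first. It has weight $(wx)^{k+1}$, as required.
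\end{proof}

Use the lemma to push $\sF$ to the right through $\Pi(b)$. Each element of $b$ either keeps its value, or increases by one at the cost of a factor $x$. Since $\sI\sI$ is empty, we get a bijection
\begin{equation}\label{push}
\sF(x)\,\Pi(b)\simeq\bigsqcup_{b'}x^{\sum(b'_j-b_j)}\,\Pi(b'),
\end{equation}
where $b'$ runs through the sets obtained from $b$ by an operation $\sF$ without flags.

\subsection{Proof of Theorem \ref{sbc}}
Fix the entries strictly above the diagonal of an SBCSPP, and the maxima $D_1>\cdots>D_d$ of its diagonal cells. Let $D=\{D_1,\ldots,D_d\}$. For each $i<D_j$, in the part of column $j$ on and below the diagonal, $i$ is either the maximum of a cell, or absent, or an extra entry. In the last case its cell is determined. Let the $j$-th element move, stay, or stay with a flag accordingly. The row condition says exactly that the elements remain distinct. So the rest of an SBCSPP of shape $(a\,|\,\ell)$ is an element of
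\begin{equation}\label{legs}
\sI^{[1\in D]}\,\sF(x_1)\cdots\sI^{[n\in D]}\,\sF(x_n)
\end{equation}
going from $\emptyset$ to $\ell$. In the same way, the part below the diagonal of an ordinary column strict plane partition of shape $(a\,|\,b)$ is an element of \eqref{legs} without flags, going from $\emptyset$ to $b$.

Process the factors of \eqref{legs} from the right. For a factor $\sF$ use \eqref{push}. For a factor $\sI$ use $\sI\,\Pi(b)=\Pi(b\cup\{0\})$ if $0\notin b$, the left side being empty otherwise. We obtain a weight preserving bijection from the elements of \eqref{legs} ending at $\ell$ to the pairs formed by an element without flags, ending at some $b$, and an element of $\Pi(b)$ ending at $\ell$.

Hence an SBCSPP corresponds to a column strict plane partition of some shape $(a\,|\,b)$, with the same content, together with a lowest walk of $\mathcal R$ of that shape. The powers of $u$ and $w$ agree with the colours of this walk. By section 8.1 these pairs are in bijection with arrowed triangles. The powers of $v$ agree as well, since the total degree in $u,v,w$ is $\binom{n+1}2$ on both sides.\qed

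\end{document}
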